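\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\reg}{\mathrm{reg}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exotic four-dimensional toric orbifolds]{Homeomorphism types and exotic smooth structures of four-dimensional toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify $4$-dimensional toric orbifolds with torsion-free cohomology up to homeomorphism. The complete invariant is the integral cohomology ring together with two local classes at each singular point. In contrast, we show that almost every compact toric surface is determined as a variety by its oriented diffeomorphism type. Combining these results, we find toric surfaces that are homeomorphic but not diffeomorphic for every second Betti number $b_2\geq2$, and arbitrarily large families of such surfaces all of which carry K\"ahler--Einstein metrics of positive scalar curvature.
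\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $4$-dimensional toric orbifold $X(P,\lambda)$ is built from a polygon $P$ with $r\geq 3$ edges and from primitive vectors $\lambda_1,\dots,\lambda_r\in\Z^2$ attached to the edges, adjacent vectors being linearly independent \cite{DJ}. It carries a $T^2$-action with orbit space $P$, and its singular points are isolated. When the $\lambda_i$ generate the rays of a complete fan in counterclockwise order, $X(P,\lambda)$ is a projective toric variety, and we call it a \emph{toric surface}.

The classification problem asks when two such spaces are homotopy equivalent, homeomorphic or diffeomorphic, and how much of the answer can be read from the integral cohomology ring; see \cite{MS}. Without singular points, the theorem of Orlik and Raymond \cite{OR} shows that the ring determines the diffeomorphism type. (The analogous statement fails for toric manifolds of complex dimension at least four \cite{FGIL}.) With singular points, Fu, So and Song \cite{FSS1} proved that the ring determines the homotopy type if it has no $2$-torsion. In \cite{FSS2} they computed the ring when $\lambda_{r-1}=(1,0)$ and $\lambda_r=(0,1)$: if $\lambda_i=(a_i,b_i)$, then the reduced cohomology has a basis $\{u_1,\dots,u_{r-2};v\}$ with
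\begin{equation}\label{eq_FSS}
u_i\cup u_j=a_ib_jv\qquad\text{for }i\leq j.
\end{equation}
The ring does not determine the homeomorphism type, as the classification of weighted projective spaces shows \cite{BFNR}. To our knowledge, the homeomorphism classification of singular toric surfaces has been open for $b_2\geq2$, and so has the question whether homeomorphic ones are diffeomorphic.

This paper answers the latter question in the negative, and solves the former problem for orbifolds with torsion-free cohomology. Following \cite{FSS2}, we call such orbifolds \emph{even}. They are those for which the $\lambda_i$ generate $\Z^2$, so they include all orbifolds covered by \eqref{eq_FSS}. Write $X_{\reg}$ for the complement of the singular points of $X$. A collection of toric surfaces is \emph{exotic} if its members are homeomorphic, preserving orientations, while their regular parts are pairwise non-diffeomorphic. In particular, no two members are diffeomorphic as orbifolds. A toric surface is \emph{log del Pezzo} if its anticanonical class is ample.

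\begin{theorem}\label{thm_main}
Exotic toric surfaces exist for every $b_2\geq 2$. More precisely:
\begin{enumerate}
\item the two toric surfaces with characteristic vectors
\begin{align*}
&(-155,-143),\ (-13,-12),\ (1,0),\ (0,1)\qquad\text{and}\\
&(-155,-143),\ (-1,-1),\ (1,0),\ (0,1)
\end{align*}
form an exotic pair with $b_2=2$;
\item for every $n\geq3$ there are infinitely many exotic pairs of toric log del Pezzo surfaces with $b_2=n$;
\item for every $k\geq2$ there is an exotic collection of $2^{k-1}$ toric log del Pezzo surfaces with $b_2=9k+4$, each of which has a K\"ahler--Einstein orbifold metric of positive scalar curvature.
\end{enumerate}
\end{theorem}

All these examples are even. Among even surfaces the bound on $b_2$ is sharp: for $b_2=1$ they are weighted projective planes, whose weights are the orders of the local groups. Part (3) has no counterpart among smooth del Pezzo surfaces, which are diffeomorphic whenever they are homeomorphic. It may be compared with Kotschick's homeomorphic Einstein $4$-manifolds \cite{Kot}, whose scalar curvatures have opposite signs.

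Theorem~\ref{thm_main} rests on two classification results. At a singular point $p$, the two invariant spheres through $p$ define two generators of the local group $H_2(X,X\setminus p)$, up to order and a common sign. If $X$ is even, the direct sum of the local groups is the discriminant group of the cup product form. We call an isomorphism of cohomology rings \emph{marked} if it respects the orientations and these pairs of generators (Definition~\ref{dfn_marked}).

\begin{theorem}\label{thm_top}
Let $X$ and $X'$ be oriented even $4$-dimensional toric orbifolds. A graded ring isomorphism $H^*(X';\Z)\to H^*(X;\Z)$ is induced by an orientation-preserving homeomorphism if and only if it is marked.
\end{theorem}

Under mild arithmetic conditions, it follows that the homeomorphism type depends only on the unordered list of singularities and on the rank, signature and parity of the cup product form (Corollary~\ref{cor_basket}). The smooth structure usually remembers the whole fan.

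\begin{theorem}\label{thm_smooth}
For every $\delta>0$ there is a number $R_0$ with the following property. Let $X$ be a toric surface such that
\begin{equation}\label{eq_spread}
R:=\max_i|\lambda_i|\geq R_0
\qquad\text{and}\qquad
|\det(\lambda_i,\lambda_j)|\geq\delta R^2\quad\text{for all }i\neq j.
\end{equation}
If $X'$ is any toric surface and $f\colon X'_{\reg}\to X_{\reg}$ is an orientation-preserving diffeomorphism, then there is an isomorphism of toric varieties $g\colon X'\to X$ with $f_*=\pm g_*$ on $H_2(X';\Z)$.
\end{theorem}

Here $f$ extends to a homeomorphism $X'\to X$, because a toric surface is the end compactification of its regular part. Among the fans with $r$ primitive generators in a disc of large radius, the proportion that violate the determinant bound tends to zero with $\delta$. So for each $r$ the conclusion holds for a set of fans of density one. We do not classify the remaining surfaces up to diffeomorphism, nor the non-even orbifolds up to homeomorphism.

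The topological inputs are Boyer's extension \cite{Boy} of Freedman's theorem \cite{Fre}, the $\rho$-invariant of lens spaces \cite{AB,Wal}, and Nikulin's results on lattices \cite{Nik}. The smooth input is the adjunction inequality of Li and Liu \cite{LiLiu}. Its use on rational surfaces, in combination with reflections, follows Li and Li \cite{LiLi}. In the background is the discovery of Friedman and Morgan \cite{FM} that a rational surface with $b_2\geq 11$ has lattice isometries induced by no diffeomorphism. The new step in Theorem~\ref{thm_smooth} is to combine the genus bound with the linking forms at the singular points, which together single out the classes of the invariant curves.

Section~\ref{sec_prelim} introduces markings and collects facts on toric surfaces. Theorem~\ref{thm_top} is proved in Section~\ref{sec_top} and Theorem~\ref{thm_smooth} in Section~\ref{sec_smooth}. The examples are constructed in Section~\ref{sec_main}.

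\medskip
\noindent\textbf{Glossary of notation.}
\begin{itemize}
\item $D_i$, $p_i$, $d_i$: the invariant spheres, the fixed points, and the orders of the local groups (Section~\ref{subsec_local});
\item $L_p$, $G_p$, $z_p$, $b_p$: the link, the local group, the local class of $z\in H_2(X)$, and the linking form at $p$ (Section~\ref{subsec_local});
\item $\ell_i(x)=x\cdot D_i$: coordinates on the second cohomology of a toric surface (Section~\ref{subsec_surfaces});
\item $X(S)$: the toric surface whose set of characteristic vectors is $S$ (Section~\ref{subsec_ldp}).
\end{itemize}

\section{Preliminaries}\label{sec_prelim}

Coefficients are integral unless indicated otherwise. Indices of edges are taken modulo $r$.

\subsection{Local groups and markings}\label{subsec_local}
Let $X=X(P,\lambda)$ be oriented. The preimage of the $i$-th edge of $P$ is a $2$-sphere $D_i$, and $D_i$ meets $D_{i+1}$ in a fixed point $p_i$. Put $d_i=|\det(\lambda_i,\lambda_{i+1})|$. Around $p=p_i$ there is an oriented chart $\C^2/G_p$ in which $D_i$ and $D_{i+1}$ are the images of the axes. The group $G_p$ is cyclic of order $d=d_i$ and acts by
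\begin{equation}\label{eq_chart}
g\cdot(z_1,z_2)=(\zeta^{\chi_1(g)}z_1,\zeta^{\chi_2(g)}z_2),\qquad\zeta=e^{2\pi\sqrt{-1}/d},
\end{equation}
where $\chi_1,\chi_2\colon G_p\to\Z/d$ are isomorphisms. The link of $p$ is the lens space $L_p=S^3/G_p$, and
\[
H_2(X,X\setminus p)\cong H_1(L_p)\cong G_p.
\]
The image of $z\in H_2(X)$ in this group is its \emph{local class} $z_p$. The point $p$ is singular if $d>1$.

By van Kampen's theorem, $\pi_1(X_{\reg})\cong\Z^2/\langle\lambda_1,\dots,\lambda_r\rangle$. This group is also isomorphic to $H^3(X)$, while the other nonzero cohomology groups are $H^0\cong H^4\cong\Z$ and $H^2\cong\Z^{r-2}$; see \cite[Lemma 4.2]{FSS2}. Thus $X$ is even exactly when $X_{\reg}$ is simply connected.

Let $X^\circ$ be the compact manifold obtained by deleting open cones around the singular points. Excision and duality give $H_2(X^\circ,\partial X^\circ)\cong H_2(X)$ and $H_2(X^\circ)\cong H^2(X)$, and the intersection form of $X^\circ$ becomes the cup product form. The sequence of the pair reads
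\begin{equation}\label{eq_sequence}
0\longrightarrow H^2(X)\longrightarrow H_2(X)\xrightarrow{\ z\mapsto(z_p)\ }\bigoplus_pG_p\longrightarrow H_1(X^\circ).
\end{equation}
We regard $H^2(X)$ as a subgroup of $H_2(X)$. The cup product extends to a $\Q$-valued form on $H_2(X)$, and
\begin{equation}\label{eq_linking}
z\cdot z'\equiv\sum_pb_p(z_p,z'_p)\pmod{\Z},
\end{equation}
where $b_p\colon G_p\times G_p\to\Q/\Z$ is the linking form of $L_p$, with the appropriate sign convention. If $X$ is even, then $H_2(X)$ is the dual lattice of $H^2(X)$, and $\bigoplus_p(G_p,b_p)$ is the discriminant form.

Orient the two invariant spheres through $p$ so that they meet positively there. Their local classes $\alpha_p,\beta_p$ are well defined up to order and a common sign. We call this pair the \emph{marking} of $p$. In the chart \eqref{eq_chart} it is $(\chi_1^{-1}(1),\chi_2^{-1}(1))$.

\begin{dfn}\label{dfn_marked}
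Let $X$ and $X'$ be oriented $4$-dimensional toric orbifolds.
\begin{enumerate}
\item An isomorphism $\theta\colon G_p\to G_{p'}$ is \emph{marked} if $(\theta\alpha_p,\theta\beta_p)$ equals $\pm(\alpha_{p'},\beta_{p'})$ or $\pm(\beta_{p'},\alpha_{p'})$. We say that $X$ and $X'$ have the \emph{same singularities} if there are a bijection $p\mapsto p'$ between their singular points and marked isomorphisms $\theta_p\colon G_p\to G_{p'}$.
\item Let $X$ and $X'$ be even. Let $\varphi\colon H^*(X')\to H^*(X)$ be a graded ring isomorphism with transpose $\varphi_*\colon H_2(X)\to H_2(X')$. Then $\varphi$ is \emph{marked} if it preserves the orientation classes and there are $\theta_p$ as in (1) with
\[
(\varphi_*z)_{p'}=\theta_p(z_p)\qquad\text{for all }z\in H_2(X)\text{ and all singular points }p.
\]
\end{enumerate}
\end{dfn}

An isomorphism $\theta$ is marked if and only if $(\chi'_1\theta,\chi'_2\theta)$ equals $\pm(\chi_1,\chi_2)$ or $\pm(\chi_2,\chi_1)$. In that case one of the four maps sending $(z_1,z_2)$ to
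\begin{equation}\label{eq_four}
(z_1,z_2),\qquad(z_2,z_1),\qquad(\bar z_1,\bar z_2),\qquad(\bar z_2,\bar z_1)
\end{equation}
is $\theta$-equivariant. It descends to an orientation-preserving isometry $L_p\to L_{p'}$ inducing $\theta$. One of $\pm\theta$ is realized holomorphically, so for toric surfaces ``same singularities'' has its usual complex analytic meaning.

\subsection{Toric surfaces}\label{subsec_surfaces}
Let $X$ be a toric surface, and give $X$ and the curves $D_i$ their complex orientations. We use the following standard facts \cite{Ful}. There is an exact sequence
\begin{equation}\label{eq_class}
0\longrightarrow(\Z^2)^*\longrightarrow\bigoplus_{i=1}^r\Z D_i\longrightarrow H_2(X)\longrightarrow0,
\qquad m\longmapsto\sum_im(\lambda_i)D_i.
\end{equation}
Hence the numbers $\ell_i(x)=x\cdot D_i$ identify $H^2(X)=\operatorname{Pic}(X)$ with the lattice $\{\ell\in\Z^r\mid\sum\ell_i\lambda_i=0\}$. The canonical class is $K_X=-\sum D_i$. Non-adjacent curves are disjoint, and
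\begin{equation}\label{eq_int}
D_i\cdot D_{i+1}=\frac1{d_i},\qquad D_i^2=-\frac{\det(\lambda_{i-1},\lambda_{i+1})}{d_{i-1}d_i}.
\end{equation}
The form has signature $(1,r-3)$. The \emph{forward cone} is the component of $\{x^2>0\}$ containing the ample classes. For ample $x$, the number $x^2$ is twice the area of the convex polygon with edge vectors $\ell_i(x)\lambda_i$. As the ample cone is open,
\begin{equation}\label{eq_square}
x^2=\sum_{1\leq i<j\leq r}\ell_i(x)\ell_j(x)\det(\lambda_i,\lambda_j)\qquad\text{for all }x\in H^2(X;\R).
\end{equation}
When $\lambda_{r-1}=(1,0)$ and $\lambda_r=(0,1)$, this is the form \eqref{eq_FSS} in the coordinates $\ell_1,\dots,\ell_{r-2}$.

\begin{lemma}\label{lem_odd}
If $X$ is an even toric surface and the $\lambda_i$ represent all three nonzero classes of $(\Z/2)^2$, then the cup product form is odd.
\end{lemma}

\begin{proof}
Choose $i,j,k$ with $\lambda_i+\lambda_j+\lambda_k\in2\Z^2$. Since the characteristic vectors generate $\Z^2$, this sum equals $2\sum_hc_h\lambda_h$ for some integers $c_h$. This relation defines $x\in H^2(X)$ with $\sum_h\ell_h(x)$ odd. Wu's formula on $X^\circ$ gives $x^2\equiv K_X\cdot x\equiv1\pmod2$.
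\end{proof}

\begin{lemma}\label{lem_noether}
The number $\sum_iD_i^2$ depends only on $r$ and on the singularities of $X$.
\end{lemma}

\begin{proof}
We have $\sum D_i^2=K_X^2-2\sum1/d_i$. If $\nu\colon Y\to X$ is the minimal resolution, then Noether's formula gives $K_X^2=10-b_2(Y)-(K_Y-\nu^*K_X)^2$. Both $b_2(Y)-b_2(X)$ and the last term are sums of local contributions from the singular points.
\end{proof}

\section{Homeomorphisms of 4-dimensional toric orbifolds}\label{sec_top}

\subsection{Invariance of markings}
Markings were defined using the torus action, but they are topological invariants. This is a form of the Atiyah--Bott--Milnor theorem on $h$-cobordant lens spaces \cite[Section 7]{AB}. We give the argument because the identification of the groups matters to us.

\begin{lemma}\label{lem_marking}
Let $h\colon X\to X'$ be an orientation-preserving homeomorphism of $4$-dimensional toric orbifolds. Then $h$ restricts to a bijection of singular points, and each induced isomorphism $\theta\colon G_p\to G_{h(p)}$ is marked.
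\end{lemma}

\begin{proof}
Singular points are detected by local homology. Put $p'=h(p)$ and choose closed cone neighborhoods, each contained in the interior of the next,
\[
h(C_1)\subset C_1'\subset h(C)\subset C'.
\]
After $p'$ is deleted, both composites of two consecutive inclusions are homotopy equivalences. Hence so are all three inclusions. It follows that $C'\setminus\operatorname{int}h(C)$ is an oriented topological $h$-cobordism from $L_p$ to $L_{p'}$ which induces $\theta$.

Let $d=|G_p|$. Let $(a,b)$ be the weights in \eqref{eq_chart} of a generator $g\in G_p$, and let $(a',b')$ be those of $\theta(g)$. A $\theta$-equivariant map $S^3\to S^3$ has degree congruent to $a'b'(ab)^{-1}$ modulo $d$. The $h$-cobordism provides one of degree one, so
\begin{equation}\label{eq_ab}
ab\equiv a'b'\pmod d.
\end{equation}
The $\rho$-invariant is preserved by topological $h$-cobordisms \cite[Sections 14B and 14E]{Wal}. For lens spaces this says that
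\[
\frac{(t^a+1)(t^b+1)}{(t^a-1)(t^b-1)}=\frac{(t^{a'}+1)(t^{b'}+1)}{(t^{a'}-1)(t^{b'}-1)}
\qquad\text{whenever }t^d=1,\ t\neq1.
\]
Clearing denominators and simplifying gives
\[
(t^a+t^b)(1+t^{a'+b'})=(t^{a'}+t^{b'})(1+t^{a+b}).
\]
This also holds for $t=1$, so it is an identity in $\Z[t]/(t^d-1)$. The monomial $t^a$ must therefore occur on the right. Thus $a\equiv a'$, $a\equiv b'$, $b\equiv-a'$ or $b\equiv-b'$. In each case \eqref{eq_ab} shows that $(a',b')$ is congruent to $\pm(a,b)$ or $\pm(b,a)$.
\end{proof}

\subsection{Realization of marked isomorphisms}
We need the following case of Boyer's classification.

\begin{theorem}[{\cite[Theorem 0.7 and Proposition 0.8]{Boy}}]\label{thm_boyer}
Let $V$ and $V'$ be compact, simply connected, oriented smooth $4$-manifolds whose boundaries are connected rational homology spheres. Let $f\colon\partial V\to\partial V'$ be an orientation-preserving homeomorphism and $\Lambda\colon H_2(V)\to H_2(V')$ an isometry. Suppose that the inverse transpose $H_2(V,\partial V)\to H_2(V',\partial V')$ of $\Lambda$ covers $f_*\colon H_1(\partial V)\to H_1(\partial V')$. Then $f$ extends to a homeomorphism $V\to V'$ inducing $\Lambda$.
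\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_top}]
Necessity is Lemma~\ref{lem_marking}. Conversely, let $\varphi$ be marked, with local isomorphisms $\theta_p$. If there are no singular points, treat one fixed point of each space as a singular point with trivial group. By \eqref{eq_four}, each $\theta_p$ is induced by an orientation-preserving isometry $f_p$ between closed cones around $p$ and $p'$.

Choose disjoint properly embedded arcs in $X^\circ$ joining one boundary component to each of the others. Choose disjoint arcs in $(X')^\circ$ joining the images of their end points. Thicken all arcs to tubes $D^3\times[0,1]$, and let $N\subset X$ and $N'\subset X'$ be the unions of the cones and tubes. The $f_p$ preserve orientation and $SO(3)$ is connected, so they extend over the tubes to a homeomorphism $f\colon N\to N'$.

Let $V$ and $V'$ be the closures of the complements of $N$ and $N'$, with corners rounded. The boundary of $V$ is a connected sum of lens spaces. Since $X$ is even and arcs have codimension three, $V$ is simply connected. Since $N$ is contractible,
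\[
H_2(V,\partial V)\cong H_2(X)\qquad\text{and}\qquad H_2(V)\cong H^2(V,\partial V)\cong H^2(X),
\]
and the intersection form of $V$ is the cup product form. A $2$-cycle can be pushed off the tubes, so the boundary map to $H_1(\partial V)\cong\bigoplus G_p$ is $z\mapsto(z_p)$, up to a universal sign. The same holds for $V'$.

Hence the condition that $\varphi$ be marked is exactly the hypothesis of Theorem~\ref{thm_boyer} for $f|_{\partial V}$ and $\Lambda=\varphi^{-1}$. Gluing the resulting homeomorphism $V\to V'$ to $f$ gives a homeomorphism $X\to X'$ that induces $\varphi$.
\end{proof}

\subsection{Orbifolds with the same singularities}
For a nondegenerate lattice $L$, let $A_L=L^*/L$ be its discriminant group, and let $l(A_L)$ be the minimal number of generators of $A_L$. Nikulin proved the following \cite[Corollary 1.13.3 and Theorem 1.14.2]{Nik}. If $L$ and $L'$ are even indefinite lattices of the same rank and signature, and the rank is at least $l(A_L)+2$, then every isomorphism of their discriminant quadratic forms is induced by an isometry $L\to L'$. We need a variant that allows odd lattices.

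\begin{lemma}\label{lem_lattice}
Let $L$ and $L'$ be indefinite lattices of odd determinant with the same rank $n$, signature and parity. If $n\geq3$ and $n\geq l(A_L)+2$, then every isomorphism $\theta\colon A_L\to A_{L'}$ of discriminant bilinear forms is induced by an isometry $L\to L'$.
\end{lemma}

\begin{proof}
On a group of odd order, a quadratic form is determined by its bilinear form. So Nikulin's theorem applies directly when the lattices are even.

Suppose they are odd. They have the same determinant. For an odd prime $q$, the Jordan decomposition shows that $L\otimes\Z_q$ is determined by its rank, determinant and discriminant form. Thus $L$ and $L'$ are isometric over $\R$ and over $\Z_q$ for all odd $q$. By Hilbert reciprocity they are isometric over $\Q_2$. Odd unimodular $\Z_2$-lattices on the same quadratic space are isometric \cite[93:16]{OM}, so there is an isometry $\gamma\colon L\otimes\Z_2\to L'\otimes\Z_2$.

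Let $L_0\subset L$ and $L_0'\subset L'$ be the sublattices of vectors of even square; they have index two. Then $A_{L_0}=A_L\oplus B$, where $B$ has order four and contains $L/L_0$. Similarly $A_{L'_0}=A_{L'}\oplus B'$. The isometry $\gamma$ induces an isomorphism of quadratic forms $\bar\gamma\colon B\to B'$ carrying $L/L_0$ to $L'/L'_0$. The form on $L_0/2L_0$ is alternating, with radical of dimension $l(B)\leq 2$. So $n-l(B)$ is even and positive, and therefore $n\geq l(A_{L_0})+2$.

By Nikulin's theorem, $\theta\oplus\bar\gamma$ is induced by an isometry $L_0\to L'_0$. This isometry carries $L$ to $L'$ and induces $\theta$.
\end{proof}

\begin{cor}\label{cor_basket}
Let $X$ and $X'$ be oriented toric orbifolds over $r$-gons, $r\geq5$, with the same singularities. Suppose that all $d_i$ are odd and that every prime is coprime to at least four of $d_1,\dots,d_r$. If the cup product forms are indefinite, of the same signature and parity, then there is an orientation-preserving homeomorphism $X\to X'$.
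\end{cor}

\begin{proof}
Both orbifolds are even because $\gcd(d_1,\dots,d_r)=1$. The lattice $H^2(X)$ has rank $r-2$, and its discriminant group $\bigoplus\Z/d_i$ needs at most $r-4$ generators. The marked isomorphisms $\theta_p$ come from oriented isometries of links, so $\bigoplus\theta_p$ preserves the discriminant forms. By Lemma~\ref{lem_lattice} it lifts to an isometry of lattices. This defines a marked ring isomorphism, and Theorem~\ref{thm_top} applies.
\end{proof}

\section{Diffeomorphisms of toric surfaces}\label{sec_smooth}

\subsection{A genus bound}
The adjunction inequality of Li and Liu \cite{LiLiu} (see also \cite[(3.2)]{LiLi}) is the following statement. Let $(Y,\omega)$ be a closed symplectic $4$-manifold with $b^+=1$ and canonical class $K_Y$. If a smoothly embedded closed connected oriented surface of genus $g\geq1$ represents a class $x$ with $x^2\geq0$ and $x\cdot[\omega]>0$, then $2g-2\geq x^2+K_Y\cdot x$.

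\begin{lemma}\label{lem_genus}
Let $Y\to Y_0$ be a composite of $k\geq 0$ point blow-ups of smooth projective rational surfaces, and let $e_1,\dots,e_k\in H^2(Y)$ be the total transforms of the exceptional curves. If a class $x$ in the forward cone of $Y$ is represented by a smoothly embedded connected surface of genus $g\geq1$, then
\[
2g-2\geq x^2+K_{Y_0}\cdot x+\sum_{j=1}^k|x\cdot e_j|.
\]
\end{lemma}

\begin{proof}
We have $K_Y=K_{Y_0}+\sum e_j$, where pullbacks are suppressed. Moreover $Y$ is diffeomorphic to $Y_0\,\#\,k\overline{\CP}{}^2$, with the $e_j$ generating the cohomology of the summands. Complex conjugation on a summand yields an orientation-preserving diffeomorphism of $Y$ that negates $e_j$ and fixes its orthogonal complement. This diffeomorphism preserves the forward cone. So we may arrange that $x\cdot e_j\geq0$ for all $j$, and then apply the adjunction inequality to a K\"ahler form.
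\end{proof}

\subsection{Recovering the fan}
We first show that $f$ sends ample classes of $X'$ to classes that are nearly nef. This bounds the images of the invariant curves of $X'$, and the congruence \eqref{eq_linking} then identifies them.

\begin{proof}[Proof of Theorem~\ref{thm_smooth}]
Throughout, $c$ denotes a positive constant that may change from line to line. It depends only on $\delta$, as do the constants implicit in $O(\cdot)$. We take $R$ large in terms of $\delta$. By \eqref{eq_spread}, the lines $\R\lambda_i$ make angles at least $\delta$ with each other. So $r=O(1)$, and with \eqref{eq_int} we get
\begin{equation}\label{eq_sizes}
\delta R\leq|\lambda_i|\leq R,\qquad\delta R^2\leq d_i\leq R^2,\qquad D_i\cdot D_j=O(R^{-2}),\qquad D_i^2\neq0.
\end{equation}
In particular, all fixed points of $X$ are singular. By Lemma~\ref{lem_marking}, $X'$ has the same singularities as $X$. It has the same Betti numbers, hence $r$ invariant curves $D'_1,\dots,D'_r$.

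Let $\phi=\pm f_*\colon H_2(X')\to H_2(X)$, with the sign chosen so that $\phi$ preserves the forward cones. Put $C_j=\phi(D'_j)$.

\medskip
\noindent\underline{Step I:} \emph{There is a class $x\in H^2(X;\R)$ such that, for all $i$ and $j$,}
\begin{equation}\label{eq_x}
x^2\geq cR^2,\qquad|x\cdot D_i|\leq2,\qquad0<x\cdot C_j\leq1.
\end{equation}

Let $x'$ be a large multiple of an ample class on $X'$. A general curve in this class is smooth, connected and contained in $X'_{\reg}$. Its genus $g\geq1$ satisfies $2g-2=(x')^2-\sigma$, where $\sigma=\sum_jx'\cdot D'_j>0$. The image of the curve under $f$, suitably oriented, represents $x=\phi(x')$. It lies in $X_{\reg}$, hence in the minimal resolution $Y$ of $X$, away from the exceptional curves. Write $\ell_i=\ell_i(x)$ and $\ell=\sum\ell_i=-K_Y\cdot x$. Lemma~\ref{lem_genus} with $Y_0=Y$ gives
\begin{equation}\label{eq_sigma}
0<\sigma\leq\ell.
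\end{equation}

We claim that
\begin{equation}\label{eq_nearly_nef}
\ell_i\geq-\frac{\ell}{cR}\qquad\text{for all }i.
\end{equation}
If $D_i^2>0$, then $D_i$ and $x$ both lie in the forward cone, so $\ell_i>0$. Suppose that $D_i^2<0$. By \eqref{eq_int}, the vectors $\lambda_{i-1}$ and $\lambda_{i+1}$ span a strictly convex cone $\tau$ containing $\lambda_i$. Delete $\lambda_i$ from the fan, and let $Y_0$ be the minimal resolution of the resulting surface.

The rays of the minimal resolution of a cone are generated by the indecomposable elements of its monoid of lattice points. An element that is indecomposable in $\tau$ remains so in a subcone. Hence the fan of $Y$ refines that of $Y_0$, and $Y\to Y_0$ is a composite of point blow-ups. Let $\psi$ be the function on $\tau$ that is linear on the cones of $Y_0$ and equals $1$ on their primitive generators. The divisor $\sum e_j=K_Y-K_{Y_0}$ is supported on the exceptional curves of $Y\to X$ and on the strict transform of $D_i$. Its coefficient along the latter is $m=\psi(\lambda_i)-1$. So $\sum x\cdot e_j=m\ell_i$, and Lemma~\ref{lem_genus} gives
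\begin{equation}\label{eq_depth}
-\sigma\geq K_{Y_0}\cdot x-m\ell_i=-\ell-2m\ell_i.
\end{equation}

To estimate $m$, recall that $\{\psi\geq1\}$ is the convex hull of the nonzero lattice points of $\tau$. So $\psi$ is concave and is at least $1$ on these points. The two cones of $X$ adjacent to $\lambda_i$ have angles at least $\delta$, so their interiors contain lattice points $w_-$ and $w_+$ of length $O(1)$. Write $\lambda_i=\mu_-w_-+\mu_+w_+$ with $\mu_\pm>0$. Then $\psi(\lambda_i)\geq\mu_-+\mu_+\geq cR$. Thus $m\geq cR$, and \eqref{eq_nearly_nef} follows from \eqref{eq_depth} and $\sigma>0$.

Now rescale $x$ so that $\ell=1$. The second bound in \eqref{eq_x} follows from \eqref{eq_nearly_nef}. The third follows from \eqref{eq_sigma}, because the numbers $x\cdot C_j$ are positive and have sum at most $1$.

Suppose that the first bound fails. Then there is a sequence of examples with $R\to\infty$ and $x^2/R^2\to0$. Pass to a subsequence in which $r$ is constant, $\lambda_i/R\to\lambda_i^\infty$ and $\ell_i\to\ell_i^\infty$. The vectors $\lambda_i^\infty$ are pairwise linearly independent and in counterclockwise order, and
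\[
\ell_i^\infty\geq0,\qquad\sum\ell_i^\infty=1,\qquad\sum\ell_i^\infty\lambda_i^\infty=0.
\]
So the nonzero vectors $\ell_i^\infty\lambda_i^\infty$ are the edges of a convex polygon of positive area. By \eqref{eq_square}, $x^2/R^2$ converges to twice this area. This contradiction proves \eqref{eq_x}.

\medskip
\noindent\underline{Step II:} \emph{We have $C_j\cdot D_i=O(R^{-2})$ for all $i$ and $j$.}

The form is negative definite on $x^\perp$, so $C_j^2\leq(C_j\cdot x)^2/x^2=O(R^{-2})$. By Lemma~\ref{lem_noether}, $\sum_jC_j^2=\sum_iD_i^2=O(R^{-2})$. These two facts give $|C_j^2|=O(R^{-2})$ for each $j$.

The formula $\|z\|^2=2(z\cdot x)^2/x^2-z^2$ defines a Euclidean norm on $H^2(X;\R)$, and $|z\cdot z'|\leq\|z\|\,\|z'\|$. By \eqref{eq_sizes} and \eqref{eq_x}, both $\|C_j\|$ and $\|D_i\|$ are $O(R^{-1})$. The assertion follows.

\medskip
\noindent\underline{Step III:} \emph{Put $t_i^+=b_{p_i}(D_i,D_i)$ and $t_i^-=b_{p_{i-1}}(D_i,D_i)$, where curves stand for their local classes. Each of $t_i^+$, $t_i^-$ and $t_i^+-t_i^-$ has distance at least $1/(2R)$ from $0$ in $\R/\Z$.}

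By \eqref{eq_linking} and \eqref{eq_int}, $b_{p_i}(D_i,D_{i+1})=1/d_i$. By \eqref{eq_class}, the local class of $m(\lambda_i)D_i+m(\lambda_{i+1})D_{i+1}$ at $p_i$ vanishes for every $m\in(\Z^2)^*$. Pair this relation with $D_i$, and argue in the same way at $p_{i-1}$. We find that, for any real representatives of $t_i^\pm$, the vectors
\[
y^+=t_i^+\lambda_i+\frac{\lambda_{i+1}}{d_i}\qquad\text{and}\qquad y^-=t_i^-\lambda_i+\frac{\lambda_{i-1}}{d_{i-1}}
\]
lie in $\Z^2$. Since $\det(\lambda_i,y^\pm)=\pm1$, the lattice vectors $y^+$, $y^-$ and $y^+-y^-$ are nonzero. They therefore have length at least $1$. Hence any real representative $t$ of one of the three classes satisfies $|t|R\geq1-2/(\delta R)\geq1/2$.

\medskip
\noindent\underline{Step IV:} \emph{Each $C_j$ equals $\pm D_i$ for some $i$.}

By Lemma~\ref{lem_marking}, the local class of $C_j$ is nonzero at exactly two fixed points. At each of them it is, up to sign, the local class of an invariant curve through that point. Let $p$ be one of the two points, and write $(C_j)_p=\epsilon(D_i)_p$ with $p\in D_i$ and $\epsilon=\pm1$. Let $q$ be the other fixed point on $D_i$, and let $D_k$ be the other invariant curve through $q$. Put $t=b_p(D_i,D_i)$ and $t'=b_q(D_i,D_i)$, so that $\{t,t'\}=\{t_i^+,t_i^-\}$.

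The local class $(C_j)_q$ is one of
\[
0,\qquad\pm(D_k)_q,\qquad-\epsilon(D_i)_q,\qquad\epsilon(D_i)_q.
\]
In the first three cases, \eqref{eq_linking} shows that $C_j\cdot D_i$ is congruent modulo $\Z$ to
\[
\epsilon t,\qquad\epsilon t\pm\frac1{|G_q|},\qquad\epsilon(t-t'),
\]
respectively. Since $1/|G_q|=O(R^{-2})$, Steps II and III rule out all three for large $R$. Hence $(C_j)_q=\epsilon(D_i)_q$.

It follows that $p$ and $q$ are the two points where $C_j$ has nonzero local class, and that all local classes of $z=C_j-\epsilon D_i$ vanish. By \eqref{eq_sequence}, $z\in H^2(X)$. The numbers $\ell_1(z),\dots,\ell_r(z)$ are then integers, and they are $O(R^{-2})$ by Step II and \eqref{eq_sizes}. So they vanish, and $z=0$.

\medskip
\noindent\underline{Step V:} \emph{Conclusion.}

Write $C_j=\epsilon_jD_{\pi(j)}$. Distinct curves $D_j'$ pass through distinct pairs of singular points, so $\pi$ is a permutation. Since $C_j\cdot C_{j+1}>0$ and $D_{\pi(j)}\cdot D_{\pi(j+1)}\geq0$, all the signs $\epsilon_j$ agree. Thus one of $\pm f_*$ sends $D'_j$ to $D_{\pi(j)}$ for every $j$.

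Consequently $\pi$ identifies the groups of relations in the presentations \eqref{eq_class} of $H_2(X')$ and $H_2(X)$. The transpose of this identification is an element of $GL_2(\Z)$ sending $\lambda'_j$ to $\lambda_{\pi(j)}$. A complete fan in the plane is determined by its rays, so we obtain a toric isomorphism $g\colon X'\to X$ with $g(D'_j)=D_{\pi(j)}$. Then $f_*=\pm g_*$.
\end{proof}

\begin{remark}
Let $X$ be an even toric surface with $b_2\geq3$ that satisfies \eqref{eq_spread}. The isometry group of the indefinite lattice $H^2(X)$ is infinite. By Theorem~\ref{thm_top}, homeomorphisms realize a subgroup of finite index, since they realize every isometry acting trivially on the discriminant group. By Theorem~\ref{thm_smooth}, diffeomorphisms realize only a finite subgroup.
\end{remark}

\section{Proof of the main theorem}\label{sec_main}

\subsection{An exotic pair over the square}

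\begin{proof}[Proof of Theorem~\ref{thm_main}(1)]
Let $X$ be the first surface in the statement and $X'$ the second, with characteristic vectors numbered in the order given. Then $(d_1,d_2,d_3,d_4)$ is $(1,12,1,155)$ for $X$ and $(12,1,1,155)$ for $X'$.

\medskip
\noindent\underline{Step I:} \emph{The cohomology rings are isomorphic.}

The classes $x\in H^2(X)$ are parametrized by $(s,t)\in\Z^2$, with
\[
(\ell_1,\ell_2,\ell_3,\ell_4)=(t,\ s-12t,\ 13s-t,\ 12s-t).
\]
Formula \eqref{eq_square} gives
\begin{equation}\label{eq_form}
x^2=156s^2-24st-11t^2.
\end{equation}
This form has determinant $-1860$. Put $A=(47,133)$ and $B=(2027,5736)$. Then
\[
A\cdot(s,t)=5736s-2027t\qquad\text{and}\qquad47\cdot5736-133\cdot2027=1.
\]
So $\{A,B\}$ is a basis with $A^2=1$ and $A\cdot B=0$, and therefore $B^2=-1860$.

On $X'$, the classes $A'$ and $B'$ with coordinates $\ell(A')=(0,1,1,1)$ and $\ell(B')=(1,-155,0,-12)$ form a basis with the same products. Hence $A'\mapsto A$, $B'\mapsto B$ defines a ring isomorphism $\varphi$ that preserves the orientation classes.

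\medskip
\noindent\underline{Step II:} \emph{The isomorphism $\varphi$ is marked.}

The map $z\mapsto B\cdot z$ identifies $H_2(X)/H^2(X)$ with $\Z/1860=\Z/155\oplus\Z/12$. By \eqref{eq_sequence}, the two summands are the local groups. The marking of a singular point $p_i$ is thus $(\ell_i(B),\ell_{i+1}(B))$ modulo $d_i$. The same holds for $X'$ and $B'$, and $\varphi$ induces the identity of $\Z/1860$. We have
\[
\ell(B)=(5736,\ -66805,\ 20615,\ 18588),
\]
so the markings are as follows:
\[
\begin{array}{c|c|c}
&\text{modulo }155&\text{modulo }12\\ \hline
X&(18588,5736)\equiv(-12,1)&(-66805,20615)\equiv(-1,-1)\\
X'&(-12,1)&(1,-155)\equiv(1,1)
\end{array}
\]
In each column they agree up to a common sign. By Theorem~\ref{thm_top}, $X$ and $X'$ are homeomorphic.

\medskip
\noindent\underline{Step III:} \emph{The regular parts are not diffeomorphic.}

The curve $D'_3$ is a smooth sphere of self-intersection $1$ in $X'_{\reg}$. It suffices to show that $X_{\reg}$ contains no smoothly embedded sphere of self-intersection $\pm1$. By \eqref{eq_form}, $x^2\equiv t^2\pmod4$, which excludes $-1$.

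Start from the fan of $\CP^2$ with generators $(1,0)$, $(0,1)$, $(-1,-1)$, and insert successively the vectors
\[
-(k,k-1)\quad(1\leq k\leq13),\qquad\text{and then}\qquad-(12,11)-k(13,12)\quad(1\leq k\leq11).
\]
Each is the sum of its two neighbors at the time of insertion. The result is therefore a $24$-fold blow-up $Y$ of $\CP^2$. Its fan refines that of $X$ and leaves the two smooth cones intact, so $X_{\reg}\subset Y$.

The pullback of the class of a line is the strict transform of $D_3$. The strict transforms of $(D_1,D_2)$ occur in $e_j$ with multiplicities $(12,1)$ for $j\leq12$, with multiplicities $(11,1)$ for $j=13$, and with multiplicities $(1,0)$ for $j\geq14$. For $x=(s,t)$ it follows that $K_{\CP^2}\cdot x=-3(13s-t)$, and that the numbers $x\cdot e_j$ are
\[
s\ \text{(twelve times)},\qquad s-t\ \text{(once)},\qquad t\ \text{(eleven times)}.
\]

Suppose that a sphere in $X_{\reg}$ represents a class $x$ with $x^2=1$. Orient it so that $x$ lies in the forward cone, and attach a trivial handle. Lemma~\ref{lem_genus} with $g=1$ gives
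\[
3(13s-t)>12|s|+|s-t|+11|t|\geq13s-t+11|t|.
\]
Thus $26s-2t>11|t|$, which forces $s\geq1$ and $-3s<t<2s$. The form \eqref{eq_form} is concave in $t$. Its values at $t=-3s$ and $t=2s$ are $129s^2$ and $64s^2$. Hence $x^2>64$, a contradiction.
\end{proof}

\subsection{Exotic log del Pezzo surfaces}\label{subsec_ldp}
We now reflect parts of a convex lattice polygon by lattice automorphisms. This changes the fan but preserves the singularities. The arithmetic hypothesis of Corollary~\ref{cor_basket} is arranged with Ekedahl's sieve.

\begin{lemma}\label{lem_sieve}
Let $(f_a,g_a)$ be finitely many pairs of relatively prime polynomials in $\Z[x_1,\dots,x_m]$, and suppose that $\gcd(f_a(z^0),g_a(z^0))=1$ for some $z^0\in\Z^m$ and all $a$. Then every nonempty open cone $U\subset\R^m$ contains infinitely many $z\in\Z^m$ such that $z\equiv z^0\pmod2$ and $\gcd(f_a(z),g_a(z))=1$ for all $a$.
\end{lemma}

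\begin{proof}
We may assume that $U$ is the cone over a ball. Call $z$ bad at a prime $q$ if $q$ divides both $f_a(z)$ and $g_a(z)$ for some $a$. The proportion $\kappa_q$ of bad residue classes modulo $q$ is $O(q^{-2})$, and it is less than $1$ because of $z^0$. The points of $U$ that are congruent to $z^0$ modulo $2$ and are bad at no prime $q\leq M$ have relative density $2^{-m}\prod_{2<q\leq M}(1-\kappa_q)$ in $U$. This is bounded below by a positive number independent of $M$. On the other hand, the upper density in $\Z^m$ of the points that are bad at some prime $q>M$ tends to $0$ as $M\to\infty$; see \cite{Eke} and \cite[Lemma 21]{PS}. So the required points have positive lower density.
\end{proof}

Identify $\Z^2$ with $\Z[\omega]\subset\C$, where $\omega=e^{2\pi\sqrt{-1}/3}$, and compute determinants in the basis $1,\omega$. Multiplication by $\omega$ and complex conjugation are lattice automorphisms. Any two of $1,\omega,\omega^2$ have determinant $\pm1$, and these three vectors represent the three nonzero classes modulo $2$.

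Call a finite list $S$ of points of $\C$ \emph{admissible} if its members are pairwise linearly independent over $\R$ and are the vertices of a convex polygon with $0$ in its interior. If they are also primitive lattice vectors, they define a toric log del Pezzo surface $X(S)$. Two lists are \emph{equivalent} if an element of $GL_2(\R)$ carries one to the other, up to order. For admissible lists of at least five points on the unit circle, such a map is orthogonal, since five points determine the conic.

\begin{lemma}\label{lem_cone}
Let $S_1(z),\dots,S_h(z)$ be lists of $r\geq5$ points that depend $\R$-linearly on $z\in\C^m$. Suppose that they are admissible and pairwise inequivalent for $z=z^*$. Then $z^*$ lies in an open cone $U$ with the following property. If $z\in U$ has sufficiently large norm and the lists $S_a(z)$ consist of primitive lattice vectors, then the $X(S_a(z))$ are log del Pezzo surfaces whose regular parts are pairwise non-diffeomorphic.
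\end{lemma}

\begin{proof}
Admissibility is an open condition. So is inequivalence: an equivalence is determined by the images of two members, so equivalences along a sequence $z\to z^*$ would subconverge to an equivalence at $z^*$. Let $U$ be the cone over a sufficiently small ball around $z^*$. Then the determinant bound in \eqref{eq_spread} holds on $U$ with a single $\delta>0$. The signature $4-r$ is nonzero, so every diffeomorphism of regular parts preserves orientation. For large $z$, Theorem~\ref{thm_smooth} would turn such a diffeomorphism into an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(2)]
Put $r=n+2\geq5$. For $z=(w,u,y_1,\dots,y_{r-3})$ define
\[
S_+(z)=(\bar u,w,u,y_1,\dots,y_{r-3}),\qquad S_-(z)=(\bar u,\bar w,u,y_1,\dots,y_{r-3}).
\]
Choose $z^*$ with coordinates on the unit circle such that
\[
0<\arg w<\arg u<\arg y_1<\dots<\arg y_{r-3}<2\pi-\arg u.
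\]
We require that consecutive members of each list be less than $\pi$ apart, and that these arguments together with $\pi$ be linearly independent over $\Q$. Both lists are then admissible.

In either list, $\{u,\bar u\}$ is the only pair whose arguments differ by $\pm2\arg u$ modulo $2\pi$. An orthogonal map carrying $S_+(z^*)$ to $S_-(z^*)$ must preserve this pair, so it is the identity or the conjugation. Neither works, as $w$ and $\bar y_1$ do not belong to $S_-(z^*)$. Hence the lists are inequivalent. Let $U$ be the cone given by Lemma~\ref{lem_cone}, small enough that the cyclic orders do not change on it.

Let $z^0$ be the point with $w=1$, $u=\omega$ and $(y_1,y_2,y_3,\dots)=(1,\omega,1,\dots)$. At $z^0$, the determinant of any two cyclically consecutive members of $S_\pm$ is $\pm1$. The five polynomials
\[
\det(\bar u,w),\quad\det(w,u),\quad\det(u,y_1),\quad\det(y_1,y_2),\quad\det(y_{r-3},\bar u)
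\]
are quadratic forms of rank four, hence irreducible, and no two are proportional. Apply Lemma~\ref{lem_sieve} to all pairs of these polynomials, and to the pair of coordinates of each of $w,u,y_1,\dots,y_{r-3}$. We obtain arbitrarily large lattice points $z\in U$, congruent to $z^0$ modulo $2$, for which all vectors are primitive and the five determinants are pairwise coprime.

For such $z$, conjugation carries the two cones of $X(S_+)$ containing $w$ to the two cones of $X(S_-)$ containing $\bar w$. The other cones coincide. So the two surfaces have the same singularities. All $d_i$ are odd, and every prime is coprime to at least four of them. Both cup product forms have signature $(1,r-3)$ and are odd by Lemma~\ref{lem_odd}. By Corollary~\ref{cor_basket} and Lemma~\ref{lem_cone}, the pair is exotic. The $d_i$ tend to infinity with $z$, so we get infinitely many pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(3)]
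Write $w^+=w$ and $w^-=\bar w$ for $w\in\C$. For $z=(z_0,\dots,z_{2k})$ and $\epsilon\in\{+,-\}^k$, let $S_\epsilon(z)$ consist of the points
\[
\omega^az_{2j},\ \ \omega^a\bar z_{2j}\quad(0\leq j\leq k)\qquad\text{and}\qquad\omega^az_{2j-1}^{\epsilon_j}\quad(1\leq j\leq k),
\]
where $a=0,1,2$. There are $r=9k+6$ points. Choose $z^*$ with coordinates on the unit circle and with arguments
\[
0<\vartheta_0<\vartheta_1<\dots<\vartheta_{2k}<\pi/3
\]
such that $\vartheta_0,\dots,\vartheta_{2k},\pi$ are linearly independent over $\Q$. All the lists $S_\epsilon(z^*)$ are admissible.

Suppose that $S_\epsilon(z^*)$ and $S_{\epsilon'}(z^*)$ are equivalent. Conjugation carries $S_{\epsilon'}$ to $S_{-\epsilon'}$, so a rotation through some angle $\gamma$ carries $S_\epsilon(z^*)$ to one of $S_{\pm\epsilon'}(z^*)$. Then $\gamma+\vartheta_0$ and $\gamma-\vartheta_0$ are both congruent modulo $2\pi/3$ to angles of the form $\pm\vartheta_i$. By linear independence these angles are $\vartheta_0$ and $-\vartheta_0$. Thus $\gamma\equiv0\pmod{2\pi/3}$ and $\epsilon=\pm\epsilon'$. Hence the $2^{k-1}$ lists with $\epsilon_1=+$ are pairwise inequivalent. Let $U$ be the cone given by Lemma~\ref{lem_cone}, again small enough to preserve the cyclic orders.

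For $z\in U$, the two-dimensional cones of the fan of $S_\epsilon(z)$ are, up to multiplication by powers of $\omega$ and conjugation, three copies each of the cones spanned by
\begin{gather*}
(\bar z_0,z_0),\qquad(z_{2k},\omega\bar z_{2k}),\\
(z_{2j-2},z_{2j-1}),\qquad(z_{2j-1},z_{2j}),\qquad(z_{2j-2},z_{2j})\qquad(1\leq j\leq k).
\end{gather*}
Indeed, $\epsilon_j$ only decides which of the conjugate sectors $(z_{2j-2},z_{2j})$ and $(\bar z_{2j},\bar z_{2j-2})$ is subdivided. So the singularities do not depend on $\epsilon$.

Let $z^0=(\omega,\omega^2,1,\omega^2,\omega,\omega^2,1,\dots)$. At $z^0$, each of the displayed pairs has determinant $\pm1$. The polynomials $\det(z_0,z_1)$, $\det(z_1,z_2)$ and $\det(z_2,z_3)$ are pairwise relatively prime. Lemma~\ref{lem_sieve} gives arbitrarily large lattice points $z\in U$, congruent to $z^0$ modulo $2$, for which all $z_j$ are primitive and these three determinants are pairwise coprime. Then all $d_i$ are odd, every prime is coprime to at least six of them, and the cup product forms are odd by Lemma~\ref{lem_odd}. By Corollary~\ref{cor_basket} and Lemma~\ref{lem_cone}, the surfaces $X(S_\epsilon(z))$ with $\epsilon_1=+$ form an exotic collection with $b_2=9k+4$.

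Finally, a toric Fano orbifold has a K\"ahler--Einstein metric, necessarily of positive scalar curvature, if the barycenter of its anticanonical polytope is the origin. This is the theorem of Shi and Zhu \cite{SZ}, which extends that of Wang and Zhu \cite{WZ}. Each $S_\epsilon(z)$ is invariant under a rotation of order three, and hence so is its dual polygon. The barycenter of the dual polygon is fixed by this rotation, so it is the origin.
\end{proof}

\begin{remark}
An exotic collection of toric log del Pezzo surfaces cannot be infinite. By Lemma~\ref{lem_marking} its members have the same singularities, hence the same Gorenstein index, and there are only finitely many toric log del Pezzo surfaces of a given index \cite{KKN}.
\end{remark}

\end{document}
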